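# Complete convergence for threshold voter models with large range

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the threshold voter model a site flips at rate one when at least $T$ of its $n$ neighbors disagree with it. Complete convergence is known for $T=1$, where the model has an annihilating dual. We prove it in every dimension for all thresholds $1\le T\le\theta n$, where $\theta<1/4$, provided the neighborhood is a large enough box. In particular, there are exactly three extremal stationary distributions. We also identify the initial states that can lead to coexistence.

*MSC:* 60K35, 82C22. *Keywords:* threshold voter model, complete convergence theorem, coexistence, threshold growth, oriented percolation.

## 1. Introduction

The threshold voter model is a spin-flip system $\xi_t$ on $\{0,1\}^{\mathbb Z^d}$, $d\ge1$, in which a voter changes its opinion when enough of its neighbors hold the other one. Write $|x|=\max_i|x_i|$, fix an integer $L\ge1$, and put
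$$B=\{x\in\mathbb Z^d:|x|\le L\},\qquad \mathcal N=B\setminus\{0\},\qquad n=|\mathcal N|.$$
For $A\subset\mathbb Z^d$ let $k_A(x)=|A\cap(x+\mathcal N)|$. We identify a configuration $\xi$ with its set of ones, and write $\hat\xi$ for its set of zeros. For an integer threshold $T\ge1$ the flip rates are
$$c(x,\xi)=\begin{cases}1\{k_\xi(x)\ge T\}&\text{if }\xi(x)=0,\\ 1\{k_{\hat\xi}(x)\ge T\}&\text{if }\xi(x)=1.\end{cases}\tag{1.1}$$
The constant configurations $\mathbf 0$ and $\mathbf 1$ are traps. A stationary distribution $\mu$ has the *coexistence property* if
$$\mu(|\xi|=|\hat\xi|=\infty)=1.\tag{1.2}$$

The case $T=1$, introduced by Cox and Durrett [2], was settled by Liggett [10] (coexistence) and Handjani [9] (convergence).

**Theorem A.** *Let $T=1$ and $(d,L)\ne(1,1)$. There is a stationary distribution $\nu$ satisfying (1.2) such that, from every initial state, $\xi_t\Rightarrow a\delta_{\mathbf 0}+(1-a-b)\nu+b\delta_{\mathbf 1}$, where $a$ and $b$ are the probabilities of hitting $\mathbf 0$ and $\mathbf 1$.*

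For higher thresholds there is an existence result. See Durrett and Steif [7], and also [5], Section 5 of [6] and Part II of [11].

**Theorem B.** *Let $\theta<1/4$. If $L$ is large and $T\le\theta n$, there is a stationary distribution satisfying (1.2).*

The constant $1/4$ is the fraction of ones seen by a site on a flat boundary between an empty region and a region of density $1/2$. For large $L$, clustering is expected when $1/4<T/n<1/2$, and the system fixates when $T/n>1/2$ [7].

Theorem B does not say how many stationary distributions there are, or which initial states converge to them. To our knowledge these questions have not been answered for $T>1$. The proof of Theorem A uses an annihilating dual, as do the complete convergence theorems of [13] and [3], and (1.1) has no such dual when $T>1$.

There is a second difficulty. When $T>1$, infinite initial sets may be unable to spread. Call $C\subset\mathbb Z^d$ *closed* if $k_C(y)<T$ for all $y\notin C$. Let $\langle A\rangle$ be the smallest closed set containing $A$, and say that $A$ *generates* if $\langle A\rangle=\mathbb Z^d$. This is the deterministic threshold growth studied in [8] and [1]. Ones can never leave a closed set, but births can still occur inside it. For example, if $d=2$, $L\ge2$ and $T=7$, then $L\mathbb Z^2$ is closed, although each of its sites has eight neighbors in it. We must show that no such set carries a stationary distribution of its own.

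For $i=0,1$ let $F_i$ be the event that, for every $x$, $\xi_t(x)=i$ for all large $t$. Define
$$\beta_i(\xi)=P_\xi(F_i),\qquad \beta_\infty(\xi)=1-\beta_0(\xi)-\beta_1(\xi).$$

**Theorem 1.1.** *Let $d\ge1$ and $0<\theta<1/4$. There is an $L_0=L_0(d,\theta)$ such that the following holds whenever $L\ge L_0$ and $1\le T\le\theta n$. The model (1.1) has a stationary distribution $\nu$ which satisfies (1.2) and is invariant under translations and under the interchange of zeros and ones. For every initial state $\xi_0$,*
$$\xi_t\Rightarrow\beta_0(\xi_0)\delta_{\mathbf 0}+\beta_\infty(\xi_0)\nu+\beta_1(\xi_0)\delta_{\mathbf 1}\qquad\text{as }t\to\infty.\tag{1.3}$$
*If $\xi_0$ does not generate, then $\beta_0(\xi_0)=1$. If $\hat\xi_0$ does not generate, then $\beta_1(\xi_0)=1$. If both generate, then $\beta_\infty(\xi_0)>0$.*

**Corollary 1.2.** *Under the same hypotheses, $\delta_{\mathbf 0}$, $\delta_{\mathbf 1}$ and $\nu$ are the only extremal stationary distributions. If the law of $\xi_0$ is translation invariant and ergodic, then $\xi_t$ converges weakly to one of them, and the limit is $\nu$ if and only if $\xi_0$ and $\hat\xi_0$ both generate a.s.*

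**Remark 1.** The range $L_0$ does not depend on $T$. The theorem therefore covers each fixed threshold, thresholds proportional to $n$, and everything in between. We make no claim for $T>1$ and small $L$.

**Remark 2** (Comparison with earlier methods). Comparing a long-range threshold model with independently flipping sites by a block construction goes back to Durrett [5]. We also use a restart scheme from Cox and Perkins [3], in which a prescribed sequence of flips creates a mixed block that then starts a percolation process. The path counting in Lemma 4.1 adapts the Lipschitz percolation argument of [4]. Theorems A and B are not used in the proof.

The proof rests on a dichotomy. Section 2 shows that closed sets other than $\mathbb Z^d$ are sparse. In Section 3 we deduce that the process dies out in such a set, and that it fixates if it remains close to the states in which one type does not generate. From any other state the process can create a large checkerboard patch. Section 4 shows that, with high probability, the process then couples with the one started from the infinite checkerboard. The two alternatives are combined in Section 5.

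Throughout, $d$ and $\theta$ are fixed, $\eta=(1/4-\theta)/2$, and $L$ is large in a way that depends only on $d$ and $\theta$. A probability is *negligible* if it is at most $e^{-cL}$ for large $L$, with $c=c(d,\theta)>0$. A union of polynomially many (in $L$) events of negligible probability has negligible probability.

## 2. The graphical construction and closed sets

Attach to each site two independent rate one Poisson processes, the *0-marks* and the *1-marks*. An $i$-mark at $x$ is *executed* if $x$ has at least $T$ neighbors of type $i$ at that time, and then $x$ is set to $i$. This constructs the Feller process (1.1) from all initial states at once.

A *chain* of length $k\ge0$ from $y$ to $(x,s)$ consists of sites $y=x_0,\dots,x_k=x$, each a neighbor of the previous one, and marks at $x_1,\dots,x_k$ at increasing times in $(0,s]$. The expected number of chains of length $k$ ending at $(x,s)$ is $(2ns)^k/k!$, so a.s. there are only finitely many chains ending there. Let $I_s(x)$ be the set of their starting points. Tracing births backward gives $\xi_t\subset\langle\xi_0\rangle$ for all $t$, and
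$$\xi_0\cap I_s(x)=\varnothing\quad\text{implies}\quad\xi_t(x)=0\text{ for all }t\le s.\tag{2.1}$$
Also $E|I_s(0)|<\infty$, and for $s\ge1$,
$$\sum_{|y|>12nsL}P(y\in I_s(0))\le\sum_{k>12ns}\frac{(2ns)^k}{k!}\le\frac18.\tag{2.2}$$

The *free process* $\omega_t$ executes every mark. Its initial coordinates will always be independent of each other and of the marks. Let $S_t$ count the sites of a given type in $\omega_t$ within a nonempty set $A$, where $|A|\le n$. If $a\ge2$ and $ES_t\ge b+a$ throughout a time interval of length $s$, then
$$P(S_t\le b\text{ for some }t\text{ in the interval})\le(1+2ns)\,e^{-a^2/(2|A|)}.\tag{2.3}$$
Indeed, $S_t$ can enter $(-\infty,b]$ only at a mark with $S_{t-}\le b+1$. The marks in $A$ have total rate at most $2n$, and Hoeffding's inequality bounds $P(S_t\le b+1)$.

We will use two simple facts repeatedly. If $C$ is closed, then $y\in C$ whenever $|C\cap(y+B)|\ge T$. For any set $A$ and any unit vector $e\in\mathbb Z^d$,
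$$|A\cap(x+e+B)|\ge k_A(x)-(2L+1)^{d-1}.\tag{2.4}$$

Let $D(c,r)$ be the set of sites within Euclidean distance $r$ of $c\in\mathbb Z^d$. A site is *even* or *odd* according to the parity of its coordinate sum.

**Lemma 2.1.** *There is an integer $R=R(d,\theta)\ge2\sqrt d$ with the following property, where $\rho=RL$. If $r\ge\rho$ and $x\in D(c,r+1)$, then $(x+\mathcal N)\cap D(c,r)$ contains at least $(\theta+\eta)n$ sites of each parity. In particular, $D(c,\rho)$ generates.*

*Proof.* Put $a=\eta/\sqrt d$ and $R=\lceil3d/a\rceil$. If $\|x-c\|_2\le r-\sqrt dL$, then all of $x+\mathcal N$ lies in $D(c,r)$. Otherwise let $u=(x-c)/\|x-c\|_2$. For $w\in\mathcal N$ with $w\cdot u\le-aL$,
$$\|x+w-c\|_2^2\le(r+1)^2-2aL(r-\sqrt dL)+dL^2\le r^2,$$
provided $aL\ge2$. Some coordinate of $u$ has absolute value at least $d^{-1/2}$. Hence at most $(2\eta L+1)(2L+1)^{d-1}$ points of $B$ satisfy $|w\cdot u|<aL$, and by symmetry half of the others satisfy $w\cdot u\le-aL$.

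In both cases $(x+\mathcal N)\cap D(c,r)$ has at least $(1-\eta-o(1))n/2$ points. Apart from the missing point $x$, it meets each line parallel to $e_1$ in an interval. Its numbers of even and odd sites therefore differ by $o(n)$, and each is at least $(1/4-\eta)n=(\theta+\eta)n$. ∎

Define
$$\Omega_0=\{\xi:\xi\text{ does not generate}\},\qquad\Omega_1=\{\xi:\hat\xi\in\Omega_0\},\qquad\mathcal G=(\Omega_0\cup\Omega_1)^c.$$
By Lemma 2.1, $\xi$ generates if and only if $\langle A\rangle\supset D(0,\rho)$ for some finite $A\subset\xi$. Hence $\Omega_0$ and $\Omega_1$ are compact.

Fix a cube $Q=[-q,q]^d\cap\mathbb Z^d$, with $q\ge10$ so large that at most $|Q|/80$ of its sites have a neighbor outside $Q$.

**Lemma 2.2.** *A set containing at least $9/20$ of the sites of a translate of $Q$ generates.*

*Proof.* Let $C$ be closed, and suppose that $S=C\cap Q$ satisfies $|S|\ge9|Q|/20$. Each site of $Q\setminus S$ has fewer than $T<n/4$ neighbors in $S$, so
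$$\sum_{x\in S}k_S(x)\ge n|S|-\frac n4|Q\setminus S|-\frac{n|Q|}{80}\ge\frac23n|S|.$$
Thus $S$ spans at least $n|S|/3$ pairs of neighbors, and repeatedly deleting sites with fewer than $n/3$ remaining neighbors cannot exhaust it. We obtain a nonempty $S'\subset C$ with $k_{S'}\ge n/3$ on $S'$. By (2.4), $S'+v\subset C$ implies $S'+v+e\subset C$ for every unit vector $e$. Therefore $C=\mathbb Z^d$. ∎

The next lemma is the main deterministic input. The constant $2$ in it matters, because a site that is free to flip is occupied half of the time.

**Lemma 2.3.** *Let $C\ne\mathbb Z^d$ be closed, and let $\delta=4^{-d}$.*

(a) *If $T\le L/2$, then $k_C(x)\le2T-4$ for all $x\in C$.*

(b) *If $T>L/2$, put $C_0=C$ and $C_{j+1}=\{x\in C_j:k_{C_j}(x)\ge(2-\delta)T\}$. Then $C_{L^2}=\varnothing$.*

*Proof.* We first show that if $T\le L^d$, then
$$\text{every cube with }L+1\text{ sites on a side contains fewer than }T\text{ points of }C.\tag{2.5}$$
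Otherwise the whole cube lies in $C$. Each new site of a unit translate of the cube then has at least $L(L+1)^{d-1}\ge T$ neighbors in $C$. Iterating gives $C=\mathbb Z^d$.

(a) Let $x\in C$. By (2.5), at most $2T-4<L$ values of $j\in\{1,\dots,L\}$ have $x+je_1\in C$ or $x-je_1\in C$. Choose any other $j$. The two boxes $x\pm je_1+B$ cover $x+B$. Both contain $x$, and each contains at most $T-1$ points of $C$. Hence $k_C(x)+2\le2T-2$.

(b) Put $\delta_1=(4\cdot8^d)^{-d}$, and suppose first that $T\le\delta_1L^d$. We show that $C_2=\varnothing$.

If $x\in C_2$, then $x+B$ contains at least $T$ points of $C_1$. It is covered by $4^d$ cubes of sup-norm diameter at most $L/2$, so one of these cubes contains a set $H\subset C_1$ with $|H|\ge\delta T$. For $y\in H$, $1\le i\le d$ and $1\le j\le L/2$, the boxes $y\pm je_i+B$ cover $y+B$, and both contain $H$. Therefore
$$|C\cap(y+je_i+B)|+|C\cap(y-je_i+B)|\ge(2-\delta)T+\delta T=2T,$$
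and one of $y\pm je_i$ belongs to $C$. So every coordinate line through $y$ contains at least $\lfloor L/2\rfloor$ points of $C$ within distance $L/2$ of $y$.

The Loomis–Whitney inequality [12] states that $|H|^{d-1}\le\prod_i|\pi_iH|$, where $\pi_i$ deletes the $i$th coordinate. Hence for some $i$, at least $|H|^{(d-1)/d}$ lines parallel to $e_i$ meet $H$. The points of $C$ just found on these lines lie in a cube of diameter at most $3L/2$, which is covered by $2^d$ cubes of the kind in (2.5). It follows that
$$2^dT\ge\lfloor L/2\rfloor(\delta T)^{(d-1)/d}\ge\tfrac13L\delta\,T^{(d-1)/d}.$$
This gives $T\ge(3\cdot8^d)^{-d}L^d$, a contradiction.

Now suppose that $T>\delta_1L^d$. For large $L$ we have $(2-\delta)T-(2L+1)^{d-1}\ge T$. We claim that $C_j+v\subset C$ whenever $\|v\|_1\le j$. This is clear for $j=0$. If it holds for $j$, let $x\in C_{j+1}$, $\|v\|_1\le j$, and let $e$ be a unit vector. By (2.4), the box $x+v+e+B$ contains at least $T$ points of $C_j+v$, so $x+v+e\in C$. This proves the claim.

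If $x\in C_{L^2}$, the claim gives $C\supset D(x,\rho)$, contrary to Lemma 2.1. ∎

## 3. Extinction in closed sets

The aim of this section is Proposition 3.2, which gives a sufficient condition for fixation. We begin with a bound at a single time that is uniform on $\Omega_0$.

**Lemma 3.1.** *There is an integer $s\ge1$, depending on $L$ and $T$, such that with $r=12nsL$ and $\varepsilon=\frac14(2r+1)^{-d}$,*
$$\sup_{\xi\in\Omega_0}P_\xi(\xi_s(0)=1)<\varepsilon.$$

*Proof.* Let $\xi_0\in\Omega_0$ and $C=\langle\xi_0\rangle$. Then $\xi_t\subset C$ for all $t$.

*Case 1: $T\le L/2$.* By Lemma 2.3(a), every one has at least $T$ neighboring zeros, so it dies at rate one. Let $w(x)=e^{-\lambda|x|}$, where $\lambda>0$ is so small that $w(y)\le(1+\frac1{2T})w(x)$ for all neighbors $x,y$. For $\xi\subset C$ put
$$V(\xi)=\sum_{x\in\xi}w(x)\Bigl(2T-\tfrac12k_\xi(x)\Bigr).$$
By Lemma 2.3(a), $V(\xi)$ lies between $T\sum_{x\in\xi}w(x)$ and $2T\sum_{x\in\xi}w(x)$.

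A birth at $y$ requires $y\in C$ and $k_\xi(y)\ge T$. It therefore changes $V$ by at most
$$\sum_{x\in\xi\cap(y+\mathcal N)}\Bigl(\tfrac32w(y)-\tfrac12w(x)\Bigr)\le\Bigl(1+\frac3{4T}\Bigr)\sum_{x\in\xi\cap(y+\mathcal N)}w(x).$$
A death at $x$ changes $V$ by at most $w(x)\bigl[-2T+(1+\frac3{4T})k_\xi(x)\bigr]$. Summing over all flips, the generator applied to $V$ is at most
$$\sum_{x\in\xi}w(x)\Bigl[\Bigl(1+\frac3{4T}\Bigr)k_C(x)-2T\Bigr]\le-\sum_{x\in\xi}w(x)\le-\frac{V(\xi)}{2T}.$$
As $w$ is summable, this yields $P(\xi_s(0)=1)\le2e^{-s/(2T)}\sum_xw(x)$. Since $1/\varepsilon$ grows only polynomially in $s$, any large $s$ will do.

*Case 2: $T>L/2$.* Put $m=L^2$, $s=2mL$ and $\Lambda_j=\{x:|x|\le(2m-j)L\}$. Let $C_j$ be as in Lemma 2.3(b), and start $\omega$ from product measure with density $1/2$. Consider the event that both of the following hold.

(i) Every site of $\Lambda_0$ has a 0-mark in each interval $((j-1)L,jL]$, $1\le j\le2m$.

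(ii) For all $j<m$, $x\in\Lambda_0\cap(C_j\setminus C_{j+1})$ and $t\le s$, the configuration $\omega_t$ has at least $T$ zeros in $(x+\mathcal N)\setminus C_j$ and fewer than $T$ ones in $(x+\mathcal N)\cap C_j$.

In (ii), the first set has more than $n/2$ points and the second has fewer than $(2-\delta)T$. Apply (2.3) with $a=2\eta n$ to the first set and with $a=\delta T/2$ to the second. Since $T>L/2$, the probability that (i) or (ii) fails is negligible, uniformly in $C$. On the other hand, $1/\varepsilon$ is polynomial in $L$. It is therefore enough to show that (i) and (ii) imply $\xi_s(0)=0$.

We first prove by induction on $j\le m$ that
$$\xi_t\le\omega_t\text{ on }\Lambda_j\setminus C_j\quad\text{for }jL\le t\le s.\tag{3.1}$$
This is clear for $j=0$. Assume it for $j$, and let $x\in\Lambda_{j+1}\cap(C_j\setminus C_{j+1})$. By (ii) and (3.1), every 0-mark at $x$ during $(jL,s]$ is executed. For $t\ge(j+1)L$ the last mark at $x$ falls after time $jL$, by (i). Hence $\omega_t(x)=0$ implies $\xi_t(x)=0$, and (3.1) holds for $j+1$.

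Since $C_m=\varnothing$, we have shown that during $(mL,s]$ we have $\xi\le\omega$ on $\Lambda_m$, and every 0-mark in $\Lambda_m\cap C$ is executed. We next prove by induction on $j\le m$ that
$$\xi_t=0\text{ on }\Lambda_{m+j}\setminus C_j\quad\text{for }(m+j)L\le t\le s.\tag{3.2}$$
Again $j=0$ is clear. Assume (3.2) for $j$, and let $x\in\Lambda_{m+j+1}\cap(C_j\setminus C_{j+1})$. After time $(m+j)L$, every neighboring one of $x$ lies in $C_j$ and is also a one of $\omega$. By (ii), no 1-mark at $x$ is executed during $((m+j)L,s]$. By (i), a 0-mark is executed within the first $L$ units of this interval. This gives (3.2) for $j+1$. Taking $j=m$ completes the proof. ∎

**Proposition 3.2.** *There is a compact set $K\subset\mathcal G$ such that, for every initial state, $F_0\cup F_1$ occurs a.s. on the event*
$$\{\text{for all large rational }t,\text{ no translate of }\xi_t\text{ lies in }K\}.\tag{3.3}$$
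*Moreover, $P_\xi(F_i)=1$ for $\xi\in\Omega_i$, $i=0,1$.*

*Proof.* With $s,r,\varepsilon$ as in Lemma 3.1, define
$$O_0=\bigl\{\xi:P_\xi(\xi_s(0)=1)<\varepsilon\text{ and }|\xi\cap Q|<\tfrac9{20}|Q|\bigr\},\qquad O_1=\{\xi:\hat\xi\in O_0\}.$$
These sets are open by the Feller property, and $O_i\supset\Omega_i$ by Lemmas 2.2 and 3.1. Let $K=(O_0\cup O_1)^c$.

On (3.3), the density of ones in every translate of $Q$ avoids $[9/20,11/20]$ at all large rational times. A single flip, or a unit shift of $Q$, changes this density by less than $1/10$. Hence there is one value of $i$ such that all translates of $\xi_t$ lie in $O_i$ for all large rational $t$. By symmetry it suffices to treat $i=0$.

Let $p(y)=\varepsilon$ for $|y|\le r$, and $p(y)=P(y\in I_s(0))$ for $|y|>r$. By (2.2), $\sum_yp(y)\le1/2$. If all translates of $\xi$ lie in $O_0$, then
$$P_\xi(\xi_s(x)=1)\le\sum_yp(y)\,\xi(x+y).\tag{3.4}$$
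Indeed, if $\xi$ has a one within distance $r$ of $x$, the right side is at least $\varepsilon$. Otherwise (3.4) follows from (2.1).

Fix $j_0$. For $j\ge j_0$, let $H_j$ be the event that all translates of $\xi_{ks}$ lie in $O_0$ for $j_0\le k<j$, and put $u_j=\sup_xP(\xi_{js}(x)=1,\,H_j)$. The Markov property and (3.4) give $u_{j+1}\le u_j/2$. By (2.1),
$$P\bigl(\xi_t(x)=1\text{ for some }t\in[js,(j+1)s],\ H_j\bigr)\le u_j\,E|I_s(0)|.$$
The Borel–Cantelli lemma now shows that $F_0$ occurs a.s. on $\bigcap_jH_j$. A union over $j_0$ proves the first assertion.

If $\xi_0\in\Omega_0$, then all translates of $\xi_t$ remain in $\Omega_0\subset O_0$. This and symmetry prove the second assertion. ∎

## 4. Coupling with the checkerboard process

Let $\chi$ be the configuration whose ones are the even sites, and let $\xi^\chi_t$ be the process started from $\chi$. Define
$$E_M=\{\xi:\xi=\chi\text{ on }y+[-M,M]^d\text{ for some even }y\}.$$
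We will show that a process started in $E_M$ is likely to couple with $\xi^\chi$, and that $E_M$ can be reached from every state in $\mathcal G$.

An infinite open path in the percolation comparison would give survival, but it would not stop disagreements from passing around the path. We therefore need an open surface. A *predecessor* of $(z,k)\in\mathbb Z^d\times\mathbb Z_+$ is a site $(z',k-1)$ with $|z'-z|\le1$.

**Lemma 4.1.** *Let $\varepsilon_0=(3(3^d+2))^{-4}$. Suppose that the sites of $\mathbb Z^d\times\mathbb Z_+$ are randomly declared good or bad, and that $P(\text{all sites of }A\text{ are bad})\le\varepsilon_0^{|A|}$ for every finite $A$. With probability at least $1/2$ there is a function $h:\mathbb Z^d\to\mathbb Z_+$ with $h(0)=0$ such that*
$$W=\Bigl\{(z,k):h(z)\le k\le\max_{|z'-z|\le1}h(z')\Bigr\}$$
*consists of good sites, and every site of $W$ other than $(0,0)$ has a predecessor in $W$.*

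*Proof.* For $z\ne0$, obtain $\pi z$ by moving every nonzero coordinate of $z$ one step toward $0$. Then $|\pi z|=|z|-1$. Consider paths in $\mathbb Z^d\times\mathbb Z_+$ that start anywhere on level $0$ and use steps of three kinds:

1. $(z,k)\to(z,k-1)$;
2. $(\pi z,k)\to(z,k+1)$, for $z\ne0$;
3. $(z',k)\to(z,k+1)$, if $|z-z'|\le1$ and $(z,k)$ is bad.

Let $h(z)$ be the supremum of those $k$ for which $(z,k)$ can be reached.

Take a self-avoiding path of length $m$ ending above $z$, with $m_i$ steps of kind $i$. Comparing heights gives $m_1\le m_2+m_3$, and comparing norms gives $m_2-m_3\le|z|$. Hence $m\le2|z|+4m_3$. The steps of the third kind use distinct bad sites. Tracing paths backward from $z$, there are at most $(3^d+2)^m$ candidates of length $m$. The probability that such a path exists is therefore at most
$$(3^d+2)^m\varepsilon_0^{(m-2|z|)/4}=\varepsilon_0^{-|z|/2}\,3^{-m}.$$
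It follows that $h$ is finite a.s., and that $P(h(0)>0)\le\sum_{m\ge1}3^{-m}=1/2$.

If $(z,k)\in W$ were bad, a step of the third kind would give $h(z)\ge k+1$, which is false. So $W$ consists of good sites. Suppose that $h(0)=0$, and let $(z,k)\in W\setminus\{(0,0)\}$. If $k>h(z)$, then $(z,k-1)\in W$. If $k=h(z)$, then $z\ne0$, and steps of the second kind show that $h(\pi z)\le k-1$. Hence $(\pi z,k-1)\in W$. ∎

For the rest of this section the free process starts from $\omega_0=\chi$. Put
$$\ell=2L,\qquad J=\lceil\ell\sqrt d\,\rceil,\qquad\tau=JL.$$
The *block* $(z,k)$ is the space-time box $(\ell z+[0,\ell)^d)\times[k\tau,(k+1)\tau)$. Its spatial part lies in $D(\ell z,\rho)$. Call the block *wet* for a process $\xi$ if $\xi_{k\tau}=\omega_{k\tau}$ on $D(\ell z,\rho)$. Call it *good* if both of the following hold.

(G1) Every site of $D(\ell z,\rho+J)$ has a mark in each interval $((j-1)L,jL]$, $j\ge1$, contained in $(k\tau-L,(k+1)\tau]$.

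(G2) For all $0\le j<J$, $x\in D(\ell z,\rho+j+1)$ and $t\in[k\tau,(k+1)\tau]$, the configuration $\omega_t$ has at least $T$ sites of each type in $(x+\mathcal N)\cap D(\ell z,\rho+j)$.

**Lemma 4.2.** *For large $L$ the good blocks satisfy the hypothesis of Lemma 4.1. If $(z,k)$ is good and is wet for $\xi$, then $\xi=\omega$ on $D(\ell z,\rho)$ throughout $[k\tau,(k+1)\tau]$, and $(z',k+1)$ is wet for $\xi$ whenever $|z'-z|\le1$.*

*Proof.* Let $A$ be one of the sets in (G2). The expected number of sites of either type in $A$ at time $t$ is a convex combination of $|A|/2$ and the corresponding number for $\chi$. By Lemma 2.1 it is at least $(\theta+\eta)n$. Applying (2.3) with $a=\eta n$, we see that the probability $p$ that a block is bad is negligible, uniformly over blocks.

Because of (G1), whether $(z,k)$ is good depends only on the marks in $D(\ell z,\rho+J)\times(k\tau-L,(k+1)\tau]$. Each such region meets at most $\Delta=\Delta(d,\theta)$ of these regions, itself included. So any $m$ given blocks are all bad with probability at most $p^{m/\Delta}$, and $p^{1/\Delta}\le\varepsilon_0$ for large $L$.

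Now let $(z,k)$ be good and wet. Consider the finitely many marks in $D(\ell z,\rho)\times(k\tau,(k+1)\tau]$ in chronological order. By (G2) with $j=0$, each is executed, so $\xi=\omega$ on $D(\ell z,\rho)$ throughout the interval.

Suppose that $\xi=\omega$ on $D(\ell z,\rho+j)$ during $[k\tau+jL,(k+1)\tau]$. By (G2), every mark in $D(\ell z,\rho+j+1)$ during that time is executed. By (G1), $\xi=\omega$ on this larger ball during $[k\tau+(j+1)L,(k+1)\tau]$. After $J$ steps we find that $\xi_{(k+1)\tau}=\omega_{(k+1)\tau}$ on $D(\ell z,\rho+J)$. This ball contains $D(\ell z',\rho)$ whenever $|z'-z|\le1$. ∎

**Proposition 4.3.** *Construct $\xi$ and $\xi^\chi$ from the same marks.*

(a) *As $M\to\infty$,*
$$\gamma(M):=\sup_{\xi_0\in E_M}P\bigl(\text{for some }x,\ \xi_t(x)\ne\xi^\chi_t(x)\text{ at arbitrarily large times }t\bigr)\to0.$$

(b) *For every $t\ge0$, $P(\xi^\chi_t\text{ is not constant on }\mathcal N)\ge1/2$.*

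*Proof.* (a) After an even translation we may assume that $\xi_0=\chi$ on $[-M,M]^d$. Let $\mathcal S_z$ be the event in Lemma 4.1 with $(z,0)$ in place of the origin. Since $\ell$ is even, these events are translates of one another, and each has probability at least $1/2$. The marks are ergodic under translation by $\ell e_1$. So, with probability tending to one as $M\to\infty$, $\mathcal S_z$ occurs for some $z$ with $D(\ell z,\rho)\subset[-M,M]^d$.

Suppose that this happens, and take $z=0$ to simplify notation. The block $(0,0)$ is wet for both processes. By Lemma 4.2 and induction on the level, both processes equal $\omega$ in every block of $W$. We claim that they agree in every block of
$$U=\{(z,k):k\ge h(z)\}.$$
This will prove (a), because $h$ is finite.

A disagreement at a site is either present at time $0$, or is created at a mark when some neighbor of that site already disagrees. Any disagreement can therefore be traced back to time $0$ along a finite space-time path of disagreements, made of vertical segments and jumps of length at most $L$. The sequence of blocks visited by this path moves from $(z,k)$ either to $(z,k-1)$ or to some $(z',k)$ with $|z'-z|\le1$.

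Suppose that the path starts in $U$. If it leaves $U$, then the last block before its first exit belongs to $W$. If it does not, then it ends in a block of $U$ on level $0$, which also belongs to $W$. Both are impossible, since the processes agree in the blocks of $W$.

(b) Let $t\in[k\tau,(k+1)\tau]$. Apply Lemma 4.1 with the levels $0,\dots,k$ in reverse order and with all higher levels declared good. The set $W$ is infinite and each of its sites other than $(0,0)$ has a predecessor in $W$. Thus, with probability at least $1/2$, there is a sequence of good blocks $(z_0,0),\dots,(z_k,k)$ with $z_k=0$ and $|z_{j+1}-z_j|\le1$. Every block on level $0$ is wet for $\xi^\chi$. By Lemma 4.2, $\xi^\chi_t=\omega_t$ on $D(0,\rho)$, and (G2) shows that both types are present in $\mathcal N$. ∎

**Lemma 4.4.** *Let $K\subset\mathcal G$ be compact and let $M\ge1$. There is a $c>0$ such that $P_\xi(\xi_u\in E_M)\ge c$ for all $u\in[1,2]$, whenever some translate of $\xi$ lies in $K$.*

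*Proof.* Fix $\xi\in\mathcal G$, and call a flip *legal* if its rate is one. We first produce a ball of ones and a ball of zeros by finitely many legal flips.

One of the types occupies at least half of infinitely many disjoint translates of $Q$. Suppose that it is type $0$; the other case is the same. Since $\xi$ generates, finitely many legal flips fill $D(0,\rho)$ with ones. If zeros occupy at least half of $y+Q$, then those zeros generate by Lemma 2.2. As there are only finitely many patterns on $Q$, we can fill $D(y,\rho)$ with zeros by legal flips that involve only sites within a fixed distance of $y$. Taking $y$ far enough away, this does not interfere with the first step.

By Lemma 2.1, if all even sites of $D(0,r)$ are ones and $r\ge\rho$, we can legally turn the even sites of $D(0,r+1)$ into ones. Continue until all even sites of $[-M,M]^d$ are ones. No odd site has been changed in this step, so the odd sites of $D(y,\rho)$ are still zeros. Starting from these, turn the odd sites of larger and larger balls about $y$ into zeros, until $[-M,M]^d$ is covered. No even site is changed in doing so, and the result equals $\chi$ on $[-M,M]^d$.

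Choose a finite set $\Lambda$ containing $[-M,M]^d$, all the flipped sites and their neighbors. The same flips are legal for every configuration that agrees with $\xi$ on $\Lambda$. With probability bounded below uniformly in $u\in[1,2]$, the marks in $\Lambda\times[0,u]$ are exactly those that perform these flips in order. This proves the required bound on a neighborhood of $\xi$.

By compactness, the bound is uniform on the union of $K$ and its translate by $e_1$. Finally, $E_M$ is invariant under even translations. ∎

## 5. Proof of Theorem 1.1

We allow an arbitrary initial law. Let $\sigma_M$ be the first integer time at which $\xi_t\in E_M$, and put
$$A_M=\{\sigma_M<\infty\},\qquad A=\bigcap_MA_M.$$
The events $A_M$ decrease in $M$.

We first show that
$$A^c\subset F_0\cup F_1\quad\text{a.s.}\tag{5.1}$$
Let $K$ be as in Proposition 3.2, and let $\mathcal F_t$ be generated by the initial state and the marks up to time $t$. By Lemma 4.4, $P(A_M\mid\mathcal F_t)\ge c$ whenever a translate of $\xi_t$ lies in $K$. By martingale convergence, $P(A_M\mid\mathcal F_t)\to0$ a.s. on $A_M^c$ as $t\to\infty$ through the rationals. So (3.3) holds a.s. on $A_M^c$, and Proposition 3.2 gives (5.1).

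For continuous $f$ put $\varphi_f(t)=Ef(\xi^\chi_t)$. Proposition 4.3(a) implies that
$$\limsup_{t\to\infty}|E_\xi f(\xi_t)-\varphi_f(t)|\le2\|f\|_\infty\gamma(M)\qquad\text{for }\xi\in E_M.\tag{5.2}$$
For fixed $u$ and $M$, infinitely many disjoint even translates of $[-M,M]^d$ a.s. have no mark before time $u$. Hence $\xi^\chi_u\in E_M$ a.s. Apply the Markov property at time $u$, use (5.2), and let $M\to\infty$. We obtain
$$\varphi_f(t+u)-\varphi_f(t)\to0\qquad\text{as }t\to\infty,\text{ for each }u\ge0.\tag{5.3}$$

Next apply the Markov property at $\sigma_M$. By (5.2), (5.3) and bounded convergence,
$$\limsup_{t\to\infty}\bigl|E[f(\xi_t);A_M]-P(A_M)\varphi_f(t)\bigr|\le2\|f\|_\infty\gamma(M).$$
Letting $M\to\infty$ gives
$$E[f(\xi_t);A]-P(A)\varphi_f(t)\to0.\tag{5.4}$$
Together with (5.1), this shows that for every initial law,
$$Ef(\xi_t)=P(F_0\setminus A)f(\mathbf 0)+P(F_1\setminus A)f(\mathbf 1)+P(A)\varphi_f(t)+o(1).\tag{5.5}$$

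It remains to prove that $\varphi_f(t)$ converges. Let $\nu$ be a weak limit of the laws of $\xi^\chi_{t_k}$ along some sequence $t_k\to\infty$. It is stationary by (5.3) and the Feller property. By Proposition 4.3(b), it is not a mixture of $\delta_{\mathbf 0}$ and $\delta_{\mathbf 1}$. Apply (5.5) with initial law $\nu$ along $t_k$ to get
$$(1-P_\nu(A))\,\nu=P_\nu(F_0\setminus A)\,\delta_{\mathbf 0}+P_\nu(F_1\setminus A)\,\delta_{\mathbf 1}.$$
This forces $P_\nu(A)=1$. A second application of (5.5), now along all $t$, gives $\varphi_f(t)\to\int f\,d\nu$. Since $A$ cannot occur from $\mathbf 0$ or $\mathbf 1$, we also have $\nu(\{\mathbf 0,\mathbf 1\})=0$.

For any initial law and any $M$, (5.4) now gives
$$P(A\cap F_i)\le\lim_{t\to\infty}P\bigl(A,\ \xi_t\equiv i\text{ on }[-M,M]^d\bigr)=P(A)\,\nu\bigl(\xi\equiv i\text{ on }[-M,M]^d\bigr).$$
The right side tends to $0$ as $M\to\infty$. Hence $A=(F_0\cup F_1)^c$ a.s., and (5.5) becomes (1.3).

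Product measure with density $1/2$ is carried by every $E_M$, so the process started from it converges to $\nu$. Thus $\nu$ is invariant under translations and under the interchange of types. A translation invariant law gives no mass to configurations with a finite, nonzero number of ones or of zeros. Since $\nu(\{\mathbf 0,\mathbf 1\})=0$, (1.2) follows.

The assertions about initial states in $\Omega_0$ and $\Omega_1$ are part of Proposition 3.2. Finally, let $\xi_0\in\mathcal G$, and choose $M$ with $\gamma(M)<1$. By Lemma 4.4, the process reaches $E_M$ with positive probability. From there it has positive probability of eventually agreeing, at every site, with a copy of $\xi^\chi$. That copy a.s. does not fixate, because $P_\chi(A)=1$. Hence $\beta_\infty(\xi_0)>0$. ∎

*Proof of Corollary 1.2.* Integrating (1.3) shows that every stationary distribution is a mixture of $\delta_{\mathbf 0}$, $\delta_{\mathbf 1}$ and $\nu$. These three are mutually singular, so they are the extremal ones.

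If the law of $\xi_0$ is translation invariant and ergodic, then so is its product with the law of the marks, which is mixing. The events $F_0$, $F_1$ and $\{\xi_0\in\mathcal G\}$ are translation invariant, so each has probability $0$ or $1$. The result now follows from Theorem 1.1. ∎

## References

[1] Bohman, T. (1999). Discrete threshold growth dynamics are omnivorous for box neighborhoods. *Trans. Amer. Math. Soc.* **351** 947–983.

[2] Cox, J. T. and Durrett, R. (1991). Nonlinear voter models. In *Random Walks, Brownian Motion, and Interacting Particle Systems* 189–201. Birkhäuser, Boston.

[3] Cox, J. T. and Perkins, E. A. (2014). A complete convergence theorem for voter model perturbations. *Ann. Appl. Probab.* **24** 150–197.

[4] Dirr, N., Dondl, P. W., Grimmett, G. R., Holroyd, A. E. and Scheutzow, M. (2010). Lipschitz percolation. *Electron. Commun. Probab.* **15** 14–21.

[5] Durrett, R. (1992). Multicolor particle systems with large threshold and range. *J. Theoret. Probab.* **5** 127–152.

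[6] Durrett, R. (1995). Ten lectures on particle systems. In *Lecture Notes in Math.* **1608** 97–201. Springer, Berlin.

[7] Durrett, R. and Steif, J. E. (1993). Fixation results for threshold voter systems. *Ann. Probab.* **21** 232–247.

[8] Gravner, J. and Griffeath, D. (1993). Threshold growth dynamics. *Trans. Amer. Math. Soc.* **340** 837–870.

[9] Handjani, S. J. (1999). The complete convergence theorem for coexistent threshold voter models. *Ann. Probab.* **27** 226–245.

[10] Liggett, T. M. (1994). Coexistence in threshold voter models. *Ann. Probab.* **22** 764–802.

[11] Liggett, T. M. (1999). *Stochastic Interacting Systems: Contact, Voter and Exclusion Processes.* Springer, Berlin.

[12] Loomis, L. H. and Whitney, H. (1949). An inequality related to the isoperimetric inequality. *Bull. Amer. Math. Soc.* **55** 961–962.

[13] Sturm, A. and Swart, J. M. (2008). Voter models with heterozygosity selection. *Ann. Appl. Probab.* **18** 59–99.
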